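\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\HM}{\widehat{HM}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Spinc}{\ensuremath{\mathrm{spin}^c}}

\begin{document}

\title[4-manifolds with partial circle actions]{Seiberg--Witten invariants of 4-manifolds with partial circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We prove a formula for the Seiberg--Witten invariants of a closed $4$-manifold $X$ when a free circle action is given only on a piece $W\subset X$. The case $W=X$ is a theorem of Baldridge \cite{B1}: if $b_+\ge2$ and the Euler class $\chi$ is not torsion, the invariants of $X$ are those of the orbit space, added up modulo $\chi$. By \cite{MT,Tu1}, the latter are the coefficients of the Reidemeister torsion. Baldridge went on to treat exceptional orbits and fixed points \cite{B2,B3}, always for an action on all of $X$. For an action on a piece, formulas in terms of the orbit space are known when the piece is bounded by $3$-tori \cite{MMS,FS,T1}. Here the boundary, the Euler class and the complement are arbitrary.

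Let $\Sigma$ be a closed connected oriented surface of genus $g\ge1$, and let $Y=S^1\times\Sigma$. A \emph{circle piece} is a compact connected oriented $4$-manifold $W$ with a free circle action and an equivariant identification $\partial W=Y$. We write $N=W/S^1$ and call the preimage of a loop in $N$ a \emph{vertical torus}. Throughout, $Z$ is a compact connected oriented $4$-manifold with boundary $-Y$, and $X=Z\cup_YW$.

Fix a finitely generated abelian group $G$, written multiplicatively, and a homomorphism $\varphi:H_2(Y)\to G$. A \emph{marking} of $W$ or $Z$ is an extension of $\varphi$ to its second homology. If both are marked and $b_+(X)\ge2$, the invariants of $X$ form a polynomial $\SW_X\in\BZ[G]$. It is defined up to a factor in $\pm G$, and $\doteq$ denotes equality up to such a factor. For a given $X$ one may take $G=H_2(X)$; the coefficients are then the invariants of the individual \Spinc\ structures.

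A marking of $W$ assigns an element of $G$ to each loop in $N$. This defines homology with coefficients in the total ring of fractions $Q(G)$ of $\BQ[G]$. If some vertical torus of $Y$ has infinite order in $G$, then $H=H_1(\Sigma;Q(G))$ is free of rank $2g-2$, and $N$ has an \emph{Alexander form}
\[ \cA_N\in\cV=\Lambda^{g-1}H^*. \]
This is a version of Lescop's Alexander function \cite{L,FM}. It is a determinant made from a Fox matrix of $N$; see (\ref{eq:alex}).

\begin{thm}\label{thm:main}
Suppose that some vertical torus of $Y$ has infinite order in $G$, and let $Z$ be marked. There is a $Q(G)$-linear map $\Phi_Z:\cV\to Q(G)$ such that
\begin{equation}\label{eq:main}
\SW_{Z\cup W}\doteq\Phi_Z(\cA_N)
\end{equation}
for every marked circle piece $W$ with $b_+(Z\cup W)\ge2$.
\end{thm}

The formula persists when all vertical tori are null-homologous in $X$, provided that we work modulo torsion.

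\begin{thm}\label{thm:null}
Suppose that $G$ is torsion free and that the vertical tori of $Y$ generate a subgroup of rank $g$ in $G$. Let $\cL\subset\cV$ be the $\BQ[G]$-span of the Alexander forms of all marked circle pieces. Let $b_+(Z)\ge2$, and let $G_Z$ be the torsion free quotient of $(H_2(Z)\oplus G)/H_2(Y)$. There is a $\BQ[G]$-linear map $\Phi_Z:\cL\to\BQ[G_Z]$ such that (\ref{eq:main}) holds in $\BQ[G_Z]$ for every marked circle piece $W$.
\end{thm}

The map $\Phi_Z$ depends neither on $N$ nor on the Euler class. Every free action on a connected piece of a closed manifold with $b_+\ge2$ comes under one of the two theorems, once a graph is drilled out of the orbit space (Lemma~\ref{lem:drill}). For an action on all of $X$ we get $Z=D^2\times T^2$ and $g=1$, and (\ref{eq:main}) becomes Baldridge's formula. His theorem is an ingredient of our proof.

As applications, we show that the Alexander form is exactly what the Seiberg--Witten invariants see of a circle piece, and we obtain a divisibility theorem which obstructs symplectic structures. We also give a surgery formula in every genus and a vanishing result.

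The proof identifies the relative invariant of $W$ in monopole Floer homology with $\cA_N$. Its model is Donaldson's TQFT approach to the three-dimensional invariants \cite{D}, carried further by Mark \cite{Ma}. Gluing along $S^1\times\Sigma$ has been studied for fiber sums in \cite{MST,MW,JM2}.

\section{Classifying circle pieces}

\subsection{Homology}\label{sec:hom}

Taking preimages of loops gives a map $\nu$, and the Gysin sequence reads
\[ 0\to H_1(N)\xrightarrow{\ \nu\ }H_2(W)\to H_2(N). \]
Call the image of $\nu$ \emph{vertical}. It is a direct summand, because $H_2(N)$ is free. Since $\Sigma$ is connected, $H_2(N)$ injects into $H_2(N,\Sigma)=H^1(N)$. So a class in $H_2(W)$ is vertical exactly when it has zero intersection with every vertical torus. In particular $W$ has signature zero.

The piece $W$ is classified by $N$ and the relative Euler class. We identify the latter with its Poincar\'e dual $\chi\in H_1(N)$, with the sign chosen so that $\nu(\chi)=[\mathrm{pt}\times\Sigma]$. A marking restricts to a homomorphism $\psi:H_1(N)\to G$ which agrees with $\varphi$ on loops in $\Sigma$ and sends $\chi$ to $\varphi([\Sigma])$. Conversely, every such $\psi$ comes from a marking.

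\begin{lem}\label{lem:drill}
Let $X$ be closed and connected with $b_+\ge2$. Let $W_0\subseteq X$ be a compact connected codimension zero submanifold with a free circle action. Delete from $W_0/S^1$ a neighborhood of a loop, and of arcs joining it to the boundary components. If possible, choose the loop so that its vertical torus has infinite order in $H_2(X)$. The remainder $W$ is a circle piece, and either Theorem~\ref{thm:main} applies with $G=H_2(X)$, or Theorem~\ref{thm:null} applies with $G=H_2(W)/\mathrm{Torsion}$.
\end{lem}

\begin{proof}
The new boundary surface is connected and bounds, so the bundle over it is trivial. The chosen torus is isotopic into $Y$. If it has infinite order, we are in the first case.

Otherwise all vertical tori vanish in $H_2(X;\BQ)$. Then no class in $H_2(W)$ meets them nontrivially, so every class is vertical, and $H_2(W;\BQ)\to H_2(X;\BQ)$ is zero. Hence $H_2(Y;\BQ)$ maps to zero as well, and dually $H_2(X;\BQ)\to H_1(Y;\BQ)$ is zero. By Mayer--Vietoris, $H_2(Z;\BQ)$ maps onto $H_2(X;\BQ)$, so $b_+(Z)=b_+(X)$. Finally, the image of $H_1(\Sigma)$ in $H_1(N)$ has rank $g$.
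\end{proof}

\subsection{The Alexander form}\label{sec:alex}

Let $R$ be a commutative $\BZ[G]$-algebra in which $t-1$ is a unit, where $t\in G$ is the class of some vertical torus of $Y$. Then $H_0(\Sigma;R)=H_2(\Sigma;R)=0$, and $H_1(\Sigma;R)$ is projective of rank $2g-2$. Give $N$ a handle decomposition with one $0$-handle, $s$ $1$-handles and $2$-handles $r_1,\dots,r_{s-g}$. Choose a twisted $1$-chain $e$ for which $\partial e$ is a unit. For twisted $1$-cycles $x_i$, put
\begin{equation}\label{eq:alex}
\cA_N(x_1,\dots,x_{g-1})=\frac{\det(e,x_1,\dots,x_{g-1},\partial r_1,\dots,\partial r_{s-g})}{\partial e}.
\end{equation}
This is independent of $e$ and depends only on the homology classes of the $x_i$. Over a field it is the Reidemeister torsion of $N$ with the $x_i$ as a basis of $H_1(N;R)$, and it is zero if they are not a basis. In particular it vanishes if $H_2(N;R)\ne0$. The form is well defined up to $\pm G$. Restricting it to cycles in $\Sigma$, with $R=Q(G)$, gives $\cA_N\in\cV$.

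We use two consequences of the multiplicativity of torsion \cite{Tu2}; compare \cite{FM}. First, the torsion of $\Sigma$ trivializes $\Lambda^{2g-2}H^*$, so the wedge product is a perfect pairing $\langle\ ,\ \rangle$ on $\cV$. For two marked pieces,
\begin{equation}\label{eq:glue}
\tau(-N'\cup_\Sigma N)\doteq\langle\cA_{N'},\cA_N\rangle\quad\text{in }Q(G).
\end{equation}
Indeed, $Q(G)$ is a finite product of fields. In each of them both sides vanish unless $H\to H_1(N')\oplus H_1(N)$ is an isomorphism. In that case (\ref{eq:glue}) is multiplicativity for the Mayer--Vietoris sequence. The sign depends only on ranks, so it is the same in all the fields.

Second, let $F$ be a surface of genus two with one boundary circle and standard curves $a_1,b_1,a_2,b_2$. Take a knot in $N$ whose class is $t$, and replace its neighborhood $D^2\times S^1$ by $F\times S^1$. Extend $\psi$ trivially over $H_1(F)$, and add $a_1$ to $\chi$. We call the resulting marked piece an \emph{enlargement} of $W$. The torsions of $D^2\times S^1$ and $F\times S^1$ are $(t-1)^{-1}$ and $(t-1)^3$, so enlargement multiplies $\cA_N$ by $(t-1)^4$. The tori $a_2\times S^1$ and $b_2\times S^1$ lift to the enlargement and are dual to the vertical tori over $b_2$ and $a_2$. Thus an enlargement has $b_\pm\ge2$. Its Euler class is nonzero on $b_1\times S^1$.

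\subsection{Surgery}

Call a link in $N$ \emph{neutral} if $\psi$ is trivial on each component. Integral surgery on a neutral link gives a new marked piece: we keep $\psi$ on the link exterior, and keep a curve there which represents $\chi$.

Suppose that the link has $r$ components, with meridians $\mu_i$ and longitudes $\lambda_i$. Let $E$ be the complement of the link and of arcs joining its components to $\Sigma$. Formula (\ref{eq:alex}) defines a form $\cA_E$ in $g+r-1$ variables. Both $N$ and the surgery $N(n)$ with framings $n\in\BZ^r$ are obtained by attaching $2$-handles to $E$. So we may take
\begin{equation}\label{eq:surg}
\begin{split}
\cA_N&=\cA_E(\mu_1,\dots,\mu_r,\,\cdot\,),\\
\cA_{N(n)}&=\cA_E(n_1\mu_1+\lambda_1,\dots,n_r\mu_r+\lambda_r,\,\cdot\,).
\end{split}
\end{equation}

\begin{lem}\label{lem:span}
Let $k$ be a field and $\rho:G\to k^\times$ a character with $\rho(t)^2\ne1$ for some vertical torus $t$ of $Y$. For any marked piece, the Alexander forms of the integral surgeries on neutral links in $N$ span $\Lambda^{g-1}H_1(\Sigma;\rho)^*$.
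\end{lem}

\begin{proof}
Let $\tilde N$ and $\tilde\Sigma$ be the connected covers defined by $\psi$. Each class in $H_1(\tilde N;\BZ)$ is represented by a lifted neutral knot, and these classes span $H_1(N;\rho^{\pm1})$. The latter follows from the universal coefficient spectral sequence: all the groups $\mathrm{Tor}(\BZ,k)$ over the group ring of the cover vanish, since $t$ acts trivially on $\BZ$ but not on $k$. The same statements hold for $\tilde\Sigma$.

We first make the form nonzero. It suffices to arrange that $H_2(N;\rho)$ and $H_2(N;\rho^{-1})$ vanish. For then (\ref{eq:alex}) is a volume form on $H_1(N;\rho)$, and $H_1(N,\Sigma;\rho)=0$ by duality, so that $H_1(\Sigma;\rho)$ maps onto $H_1(N;\rho)$.

Suppose, say, that $H_2(N;\rho)\ne0$. This space injects into $H_2(N,\Sigma;\rho)=H_1(N;\rho^{-1})^*$. Also $H_1(N;\rho)\ne0$, by counting the Euler characteristic. No group is the union of two proper subgroups. So there is a neutral knot which pairs nontrivially with $H_2(N;\rho)$ and is nonzero in $H_1(N;\rho)$. Its meridian is zero in $H_1(E;\rho)$, and its longitude is nonzero in both $H_1(E;\rho^{\pm1})$. Surgery therefore replaces $H_2(N;\rho^{\pm1})$ by the subspaces $H_2(E;\rho^{\pm1})$, and for $\rho$ this subspace is proper. After finitely many steps both spaces vanish.

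Now let $N$ be any of the surgeries with $\cA_N\ne0$. Take $x\in H_1(\tilde\Sigma;\BZ)$ and represent it by a neutral knot in a collar of $\Sigma$. Let $\ell_x\in H_1(\Sigma;\rho)^*$ be the twisted intersection number with $x$. For a cycle $y$ on $\Sigma$, write $y^-$ for its copy at the inner end of the collar. In $H_1(E;\rho)$ we have, with a suitable orientation of $\mu$,
\[ y=y^-+\ell_x(y)\mu,\qquad\lambda=x^-+c\mu\quad(c\in k). \]
The classes $y^-$ come from $H_1(N;\rho)$, which has dimension $g-1$, so $\cA_E$ vanishes on any $g$ of them. Expanding (\ref{eq:surg}) gives
\[ \cA_{N(0)}(y_1,\dots,y_{g-1})=c\,\cA_N(y_1,\dots,y_{g-1})-\sum_i\ell_x(y_i)\,\cA_N(y_1,\dots,x,\dots,y_{g-1}), \]
with $x$ in the $i$th place. Hence the span in the lemma is invariant under $x\otimes\ell_x\in\mathrm{End}\,H_1(\Sigma;\rho)$, acting as a derivation.

By polarization the span is invariant under $x\otimes\ell_{x'}+x'\otimes\ell_x$. Replacing $x$ by $tx$ multiplies these two terms by $\rho(t)$ and $\rho(t)^{-1}$. As $\rho(t)^2\ne1$, it is invariant under each $x\otimes\ell_{x'}$. By Poincar\'e duality these elements span all endomorphisms. An exterior power is irreducible under the general linear Lie algebra, and the lemma follows.
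\end{proof}

\begin{cor}\label{cor:family}
Suppose that some vertical torus of $Y$ has infinite order in $G$, and that a marked piece exists. Then there are enlargements $W(n)$, $n\in\BZ^r$, whose Alexander forms have representatives $a(n)$ that are polynomial in $n$. Moreover $\{a(n):n\in S\}$ spans $\cV$ for every Zariski dense set $S\subset\BZ^r$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:span} to each field factor of $Q(G)$. This gives finitely many neutral links. Make them disjoint and form their union, and enlarge along a fixed knot disjoint from it. By (\ref{eq:surg}), the form of the surgery with framings $n$ is affine in each $n_i$, and taking the coefficient of $n_i$ amounts to omitting the $i$th component. So the coefficients of $a(n)$ span $\cV$. The values on a Zariski dense set have the same span as the coefficients.
\end{proof}

\section{Gluing along $S^1\times\Sigma$}

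\subsection{The polynomial $\SW_X$}

Let $\xi_0$ be the \Spinc\ structure on $Y$ with $c_1=0$. Relative \Spinc\ structures on $(W,Y)$ that extend $\xi_0$ form a torsor over $H^2(W,Y)=H_2(W)$, and likewise for $Z$. Call such a structure on $W$ \emph{vertical} if its first Chern class vanishes on the vertical tori. The pullback of a spin structure on $N$ is an example. By section~\ref{sec:hom}, the vertical structures form a torsor over $\nu(H_1(N))$, and they have $c_1^2=0$.

Suppose that $b_+(X)\ge2$ and $SW_X(\xi)\ne0$. The adjunction inequality \cite{KM,MST} shows that $c_1(\xi)$ vanishes on every vertical torus, and hence on $[\Sigma]=\nu(\chi)$. So $\xi$ restricts to $\xi_0$ on $Y$ and is vertical on $W$. Choose base structures on $Z$ and $W$, the second one vertical, and let $\xi_*$ be their union. Then $\xi-\xi_*$ lies in the subgroup $(H_2(Z)\oplus H_2(W))/H_2(Y)$ of $H_2(X)$. The markings send it to an element $[\xi-\xi_*]\in G$, and we define
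\[ \SW_X=\sum_\xi SW_X(\xi)\,[\xi-\xi_*]. \]
The next two theorems are stated for the universal choice $G=H_2(X)$.

\begin{thm}[Baldridge \cite{B1}; Meng and Taubes \cite{MT}; Turaev \cite{Tu1}]\label{thm:closed}
Let $X$ be a principal circle bundle over a closed oriented $3$-manifold $M$, with $b_+(X)\ge2$ and nontorsion Euler class. Then $\SW_X\doteq\nu_*\tau(M)$, where $\tau(M)\in\BZ[H_1(M)]$ is the maximal abelian torsion.
\end{thm}

A nontrivial character of $H_1(M)$ with values in a field sends $\tau(M)$ to the corresponding Reidemeister torsion \cite{Tu2}.

\begin{thm}[Taubes \cite{T1}]\label{thm:taubes}
Let $b_+(X)\ge2$, and let $T\subset X$ be a torus with trivial normal bundle and infinite order in $H_2(X)$. Form $X^+$ by replacing $D^2\times T$ with $F\times T$, and let $p:X^+\to X$ be the map which collapses $F$ to $D^2$. Then $p_*\SW_{X^+}\doteq([T]-1)^4\,\SW_X$.
\end{thm}

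This is the product formula of \cite{T1}, in the form of its \S2 which keeps track of \Spinc\ structures, applied to both manifolds. The pieces $D^2\times T$ and $F\times T$ contribute $([T]-1)^{-1}$ and $([T]-1)^3$ \cite{MT}.

\subsection{Floer homology}

The configuration space of $(Y,\xi_0)$ has fundamental group $H^1(Y)=H_2(Y)$. Through $\varphi$, every commutative $\BZ[G]$-algebra $R$ defines a local system on it, and hence a monopole Floer group $\HM_*(Y;R)$. We normalize the absolute grading to agree with that of $HF^-$, and put $m=-3/2$. We need four known facts.

\smallskip
\noindent(F1) The group $\HM_*(Y;R)$ is the homology of $C_*\otimes R$. Here $C_*$ is a complex of free $\BZ[G]$-modules which is finitely generated in each degree and bounded above \cite[\S22]{KM}.

\smallskip
\noindent(F2) Counting solutions on a marked piece $W$ in the vertical \Spinc\ structures, with weights in $G$, gives a class $w(W)\in\HM_m(Y;R)$. The degree is $m$ because $c_1^2$, the signature and the Euler characteristic all vanish. If $Z$ is marked and $b_+(Z)\ge2$, the mixed map $\overrightarrow{HM}(Z)$, with powers of $U$ inserted, gives a linear map $f_Z:\HM_m(Y;R)\to R$. Both constructions commute with change of ring. The composition law \cite[\S\S3.5, 23, 26, 27]{KM} gives
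\[ f_Z(w(W))\doteq\SW_{Z\cup W}. \]

\noindent(F3) Let $R$ be a field complete under a discrete valuation $v$, and suppose that the class $v\circ\varphi\in H^2(Y;\mathbb R)$ is nonzero. Then $\HM_*(Y;R)$ is isomorphic to the Floer homology defined with a nonexact perturbation whose class is a suitable nonzero multiple of $v\circ\varphi$ \cite[\S\S30, 31]{KM}. The perturbed equations have no reducible solutions.

\smallskip
\noindent(F4) With untwisted rational coefficients, $\HM_j(Y;\BQ)=0$ for $j>m+g-1$. Indeed, Jabuka and Mark \cite[Theorem 1.1]{JM} show that $HF^+(Y,\xi_0;\BQ)$ vanishes below degree $\frac12-g$. The isomorphism with monopole Floer homology \cite{KLT,CGH} can be taken to preserve absolute gradings \cite{CG,R}. Duality and the diffeomorphism $-Y\cong Y$ then give vanishing of $\HM_j$ for $j>g-\frac52$.

\smallskip
The following count uses Witten's perturbation by a holomorphic form \cite{Wi}. It is known in closely related settings, see \cite{MT,Wa,Wu}, and we include the argument.

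\begin{prop}\label{prop:dim}
Let $k$ be a finitely generated field over $\BQ$ and $\rho:G\to k^\times$ a character. Suppose that $\rho(t)$ is transcendental for some vertical torus $t$ of $Y$. Then
\[ \dim_k\HM_*(Y;k)\le\binom{2g-2}{g-1}. \]
\end{prop}

\begin{proof}
Choose a discrete valuation with $v(\rho(t))\ne0$, and complete $k$. By (F3) it suffices to count solutions for a product metric and a perturbation $\delta\,\mathrm{vol}_\Sigma+d\theta\wedge\eta$. Here $\delta$ is a constant, and $\eta$ is a harmonic $1$-form on $\Sigma$ whose class is a nonzero multiple of a primitive integral class.

We may assume that $\eta^{1,0}$ has simple zeros. Indeed, for a fixed complex structure the classes that violate this lie in a proper algebraic cone in $H^1(\Sigma;\mathbb R)$. The primitive classes are Zariski dense and form one orbit of the mapping class group. So we need only pull back the complex structure by a diffeomorphism.

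Write the spinor as $(\alpha,\bar\sigma)$. Here $\alpha$ and $\sigma$ are sections of $L$ and $K\otimes L^{-1}$, where $K$ is the canonical bundle and $\deg L=g-1$. Cut $Y$ open along $\Sigma$ and pass to temporal gauge. Up to normalizing constants, a solution is then a path $(A,\alpha,\sigma)$ which satisfies
\begin{equation}\label{eq:vortex}
i*F_A+|\alpha|^2-|\sigma|^2=\delta
\end{equation}
and is a gradient line of the real part of the holomorphic function
\[ \int_\Sigma\sigma\wedge\bar\partial_A\alpha-\int_\Sigma\vartheta\wedge(A-A_0)^{0,1}. \]
The form $\vartheta$ is a nonzero constant multiple of $\eta^{1,0}$. The ends of the path differ by a gauge transformation, which is null-homotopic because $c_1(\xi_0)=0$. The function takes the same value at both ends, so the path is constant and
\[ \bar\partial_A\alpha=0,\qquad\bar\partial_A\sigma=0,\qquad\alpha\sigma=\vartheta. \]
As $\alpha\ne0$, the gauge transformation is the identity.

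Up to complex gauge equivalence, such a triple is determined by choosing which $g-1$ of the $2g-2$ zeros of $\vartheta$ belong to $\alpha$. In each complex gauge orbit, (\ref{eq:vortex}) becomes an equation
\[ \Delta u+e^{2u}|\alpha|^2-e^{-2u}|\sigma|^2=h, \]
which has exactly one solution \cite{BW}. So there are $\binom{2g-2}{g-1}$ solutions.

At a solution, the extended Hessian has the form $I\partial_\theta+D$. Here $I$ is a complex structure, and $D$ is a self-adjoint operator on $\Sigma$ which anticommutes with $I$. Its square is $-\partial_\theta^2+D^2$, so its kernel is $\ker D$. By Hodge theory, $\ker D$ is the sum of the hypercohomology groups in degrees $0$ and $1$ of the deformation complex
\[ \mathcal O\xrightarrow{(\alpha,-\sigma)}L\oplus(K\otimes L^{-1})\xrightarrow{(\sigma,\alpha)}K. \]
This complex of sheaves is exact, because $\alpha$ and $\sigma$ have no common zero. Thus the solutions are nondegenerate, and they generate the Floer complex.
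\end{proof}

\section{Understanding the relative invariants}

We now identify $w(W)$ with $\cA_N$, first over $Q(G)$ and then near the trivial character. We may assume that a marked piece exists.

\subsection{Relative invariants are Alexander forms}

\begin{thm}\label{thm:iso}
Suppose that some vertical torus of $Y$ has infinite order in $G$. Then $\HM_*(Y;Q(G))$ is concentrated in degree $m$, and there is an isomorphism
\[ \Theta:\HM_m(Y;Q(G))\to\cV \]
such that $\Theta(w(W))\doteq\cA_N$ for every marked circle piece $W$.
\end{thm}

\begin{proof}
Take the pieces $W(n)$ of Corollary~\ref{cor:family}. Since $b_+(-W(n))\ge2$, (F2) provides functionals $f_n=f_{-W(n)}$. For any marked piece $W$, the union $-W(n)\cup W$ is a circle bundle with $b_+\ge2$. Its Euler class is not torsion, since it is nonzero on $b_1\times S^1$. By Theorem~\ref{thm:closed} and (\ref{eq:glue}),
\begin{equation}\label{eq:test}
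f_n(w(W))=\varepsilon_W(n)\,\langle a(n),\cA_N\rangle,\qquad\varepsilon_W(n)\in\pm G.
\end{equation}
If both sides vanish, set $\varepsilon_W(n)=1$. It remains to remove the dependence of this unit on $n$.

We first make it take finitely many values. By conjugation symmetry, the support of the left side of (\ref{eq:test}) is invariant under $h\mapsto(c_Wc_n)^{-1}h^{-1}$. Here $c_W,c_n\in G$ are the images of the relative first Chern classes of the two base structures, for a fixed trivialization of $\det\xi_0$. Multiplying $f_n$ by $u\in G$ replaces $c_n$ by $c_nu^{-2}$. So we may assume, independently of $W$, that the $c_n$ lie in a finite set.

Now fix $W$. The pairing $\langle a(n),\cA_N\rangle$ is polynomial in $n$, and by (\ref{eq:test}) its values lie in $\BZ[G]$. Their supports therefore lie in one finite set $B\subset G$. If the pairing is nonzero, the symmetry gives $\varepsilon_W(n)^2=(c_Wc_nqq')^{-1}$ for some $q,q'\in B$. Hence $\varepsilon_W$ takes finitely many values.

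The subsets of $\BZ^r$ which are not Zariski dense are closed under finite unions. So there is an ultrafilter $\mathcal U$ on $\BZ^r$ all of whose members are Zariski dense. Each function $\varepsilon_W$ is equal to a constant $\varepsilon(W)$ on some member of $\mathcal U$.

Suppose that $\sum_ic_i\,w(W_i)=0$, a finite sum with $c_i\in Q(G)$. On a single member of $\mathcal U$ we have $\varepsilon_{W_i}(n)=\varepsilon(W_i)$ for all $i$. For such $n$, (\ref{eq:test}) gives
\[ \Big\langle a(n),\sum_ic_i\,\varepsilon(W_i)\cA_{N_i}\Big\rangle=0. \]
These $a(n)$ span $\cV$, so $\sum_ic_i\,\varepsilon(W_i)\cA_{N_i}=0$. Therefore $w(W)\mapsto\varepsilon(W)\cA_N$ defines a linear map $\Theta$ from the span of the classes $w(W)$ to $\cV$. It is onto by Corollary~\ref{cor:family}.

Over each field factor of $Q(G)$, the space $\cV$ has dimension $\binom{2g-2}{g-1}$. By Proposition~\ref{prop:dim}, the whole Floer group has at most this dimension. So the classes $w(W)$ span the Floer group, and $\Theta$ is an isomorphism.
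\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If $b_+(Z)\ge2$, put $\Phi_Z=f_Z\circ\Theta^{-1}$. Then (\ref{eq:main}) follows from (F2).

In general, take a vertical torus of $Y$ whose class $t\in G$ has infinite order, and push it into $Z$. Form $Z^+$ from $Z$ as in Theorem~\ref{thm:taubes}, and mark it using the collapse map. Then $b_+(Z^+)\ge2$. Whenever $b_+(Z\cup W)\ge2$, we have $\SW_{Z^+\cup W}\doteq(t-1)^4\,\SW_{Z\cup W}$. Since $t-1$ is a unit of $Q(G)$, the map $\Phi_Z=(t-1)^{-4}\Phi_{Z^+}$ is as required. \qed

\subsection{Proof of Theorem~\ref{thm:null}}

Here the map $\BQ[G]\to\BQ[G_Z]$ may send every $t-1$ to zero, so we cannot pass to fractions. We show instead that the Floer group has no torsion near the trivial character. Let $\fm\subset\BQ[G]$ be the augmentation ideal, and let $A=\BQ[G]_\fm$, a regular local ring.

\begin{prop}\label{prop:torsionfree}
If $G$ and $\varphi$ are as in Theorem~\ref{thm:null}, then $\HM_m(Y;A)$ is a torsion free $A$-module.
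\end{prop}

\begin{proof}
Over a local ring, a complex as in (F1) is homotopy equivalent to a free complex whose differentials vanish in the residue field. The ranks of this complex are the dimensions of the homology over the residue field. By (F4), we may thus compute $\HM_*(Y;A)$ from a complex $C_*$ of finitely generated free $A$-modules with $C_j=0$ for $j>m+g-1$.

Call a prime $\fp\subset A$ \emph{special} if it contains $t-1$ for every vertical torus $t$ of $Y$. These tori generate a group of rank $g$, so special primes have height at least $g$.

Suppose that $\fp$ is not special, say $t-1\notin\fp$. Then $t$ is transcendental in the residue field $k(\fp)$, because an irreducible rational polynomial in $t$ which lies in $\fm$ is a constant multiple of $t-1$. By Proposition~\ref{prop:dim}, the homology over $k(\fp)$ has total dimension at most $\binom{2g-2}{g-1}$. By Theorem~\ref{thm:iso} and semicontinuity, it has at least this dimension in degree $m$. Hence the localized complex $C_\fp$ is homotopy equivalent to a free module placed in degree $m$.

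We claim that $H_j(C)=0$ for $j>m$. If not, localize at a minimal prime in the support of $\bigoplus_{j>m}H_j(C)$. That prime is special, so we obtain a complex
\[ 0\to C_{m+g-1}\to\dots\to C_{m+1}\to C_m \]
of free modules over a local ring of depth at least $g$, whose homology above degree $m$ has finite length. The acyclicity lemma of Peskine and Szpiro \cite{PS} says that a free complex of length at most the depth, with such homology, is exact above its last term. This is a contradiction.

Thus the cokernel of $C_{m+1}\to C_m$ has projective dimension at most $g-1$. By the Auslander--Buchsbaum formula, its associated primes have height at most $g-1$, so they are not special. The same is true of its submodule $H_m(C)$. But $H_m(C)$ is free at every prime which is not special. So its only associated prime is zero.
\end{proof}

Mark $Z$ by the natural map to $G_Z$. By (F2) and change of ring, there is a $\BQ[G]$-linear map $f_Z:\HM_m(Y;\BQ[G])\to\BQ[G_Z]$ with $f_Z(w(W))\doteq\SW_{Z\cup W}$. By Theorem~\ref{thm:iso}, every element of $\cL$ has the form $\Theta(x)$ with $x=\sum_ic_i\,w(W_i)$ and $c_i\in\BQ[G]$. Put $\Phi_Z(\Theta(x))=f_Z(x)$.

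To see that this is well defined, suppose that $\Theta(x)=0$. Then $x$ is a torsion element of $\HM_m(Y;\BQ[G])$. By Proposition~\ref{prop:torsionfree}, it is killed by some $q\notin\fm$. The image of $q$ in the domain $\BQ[G_Z]$ has nonzero augmentation, so $f_Z(x)=0$. This completes the proof of Theorem~\ref{thm:null}. \qed

\section{Applications and examples}

\subsection{Two applications}

The Alexander form in Theorem~\ref{thm:main} cannot be replaced by a weaker invariant.

\begin{cor}
Suppose that some vertical torus of $Y$ has infinite order in $G$. Two marked circle pieces satisfy $\SW_{Z\cup W_1}\doteq\SW_{Z\cup W_2}$ for every marked $Z$ with $b_+(Z)\ge2$ if and only if $\cA_{N_1}\doteq\cA_{N_2}$.
\end{cor}

\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other, take $Z=-W(n)$. By (\ref{eq:test}), $\langle a(n),\cA_{N_1}\rangle=u(n)\langle a(n),\cA_{N_2}\rangle$ with $u(n)\in\pm G$. The supports of both pairings lie in a fixed finite set, so $u$ may be chosen to take finitely many values. It is then constant on a Zariski dense set, and Corollary~\ref{cor:family} applies.
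\end{proof}

The next consequence does not mention $\Phi_Z$. Take $G=H_2(X)/\mathrm{Torsion}$. Let $J\subset\BZ[G]$ be the ideal generated by the maximal minors of the Fox matrix $(\partial r_1,\dots,\partial r_{s-g})$. Their greatest common divisor $\Delta_N$ is the Alexander polynomial of $N$ with coefficients in $G$.

\begin{cor}
Let $X=Z\cup W$ have $b_+\ge2$, and suppose that the vertical tori of $Y$ generate a subgroup of rank at least two in $H_2(X)$. Then $\Delta_N$ divides $\SW_X$ in $\BZ[G]$. If $X$ is symplectic, then $\Delta_N$ has coefficient $\pm1$ at some vertex of its Newton polytope.
\end{cor}

\begin{proof}
Let $\fp\subset\BZ[G]$ be a prime of height one, and let $R=\BZ[G]_\fp$. If $t_1,t_2\in G$ are independent, then $t_1^2-1$ and $t_2^2-1$ are coprime. So $t^2-1\notin\fp$ for some vertical torus $t$ of $Y$.

By Lemma~\ref{lem:span} and Nakayama's lemma, the Alexander forms of marked pieces generate the free $R$-module $\cV_R=\Lambda^{g-1}H_1(\Sigma;R)^*$. So do the forms of their enlargements along $t$, because $t-1$ is a unit of $R$. On these generators $\Phi_Z$ takes values in $\BZ[G]$, since its values are Seiberg--Witten polynomials of closed manifolds with $b_+\ge2$. Hence $\Phi_Z(\cV_R)\subset R$.

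Laplace expansion of (\ref{eq:alex}) shows that $\cA_N\in J\cV_R$. Therefore $\SW_X\in JR=\Delta_NR$. This holds for every $\fp$, so $\Delta_N$ divides $\SW_X$.

If $X$ is symplectic, then by Taubes \cite{T2} the canonical class gives a vertex of the Newton polytope of $\SW_X$ with coefficient $\pm1$. A vertex coefficient of a product is a product of vertex coefficients.
\end{proof}

\subsection{A surgery formula}

In Theorem~\ref{thm:main}, suppose that $G$ is torsion free. Put $d=\binom{2g-2}{g-1}$, and choose enlargements $W_1,\dots,W_d$ whose Alexander forms are a basis of $\cV$. If $\cA_N=\sum_jc_j\cA_{N_j}$, then
\[ \SW_{Z\cup W}\doteq\sum_{j=1}^dc_j\,\SW_{Z\cup W_j}, \]
where the $j$th polynomial on the right is represented by $\Phi_Z(\cA_{N_j})$. The coefficients $c_j$ are found by Fox calculus and do not depend on $Z$. For $g=1$ there is one term, as in the knot surgery formula of Fintushel and Stern \cite{FS}.

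\subsection{Example 1}

Let $X=Z\cup W$ have $b_+\ge2$, and suppose that some vertical torus of $Y$ has infinite order in $G=H_2(X)$. Suppose also that the interior of $N$ contains a closed connected oriented nonseparating surface $S$, of any genus, such that the vertical tori over loops in $S$ are null-homologous in $X$.

The coefficient system is then trivial on $S$. Since $N\setminus S$ is connected and meets $\Sigma$, we have $H_3(N,S;Q(G))=0$. So $S$ is nonzero in $H_2(N)$ over each field factor of $Q(G)$, and $\cA_N=0$. By Theorem~\ref{thm:main}, $SW_X(\xi)=0$ for every $\xi$.

\subsection{Example 2}

Some hypothesis on $b_+(Z)$ is needed in Theorem~\ref{thm:null}. Let $X=S^1\times T^3$, and let $Z$ be the product of $S^1$ with an unknotted solid torus in a ball. Then $N=T^3\#(S^1\times D^2)$. For $G=H_2(W)/\mathrm{Torsion}$, the connected sum sphere is nonzero in $H_2(N;Q(G))$, so $\cA_N=0$. But $\SW_X\doteq1$. In this situation Lemma~\ref{lem:drill} tells us to drill out one more loop and use Theorem~\ref{thm:main}.

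\subsection{Remarks}

Theorem~\ref{thm:main} distinguishes all \Spinc\ structures. Theorem~\ref{thm:null} only gives sums over those which differ by torsion. The reason is that we have (F4) only for the trivial character, and we have not proved the refined statement.

\begin{quest}
Does Theorem~\ref{thm:null} remain true when $G$ and $G_Z$ are allowed to have torsion?
\end{quest}

The Alexander form can be read off from the simple homotopy type of $N$ relative to $\Sigma$, whereas our proof uses a smooth action.

\begin{quest}
Does (\ref{eq:main}) hold for every smooth $4$-manifold which is homeomorphic to a circle piece relative to its boundary?
\end{quest}

\end{document}
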